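\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A classification of virtually chiral $3$-manifolds}
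\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which compact orientable $3$-manifolds, with arbitrary boundary, have a finite cover with no orientation reversing self-homeomorphism. We also determine when such a cover can be chosen regular, and when the regular ones are cofinal. Exactly two prime $3$-manifolds have a chiral finite cover but no chiral finite regular cover: the torus bundles of trace $\pm3$. In addition, finite volume hyperbolic manifolds of every dimension at least $3$ are virtually chiral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $3$-manifolds are compact, connected and oriented, and no condition is put on the boundary. Covers are connected and carry the lifted orientation, and the trivial cover is allowed. We write $-M$ for $M$ with the opposite orientation.

An orientable manifold is {\it achiral} if some self-homeomorphism reverses its orientation, {\it chiral} otherwise, and {\it virtually chiral} if it has a chiral finite cover. Sun and Wang \cite{SW} proved that a prime $3$-manifold with empty or toral boundary is virtually chiral provided that it is not covered by $S^3$ or by a product of a surface with $S^1$. Their Sol case comes from work of Tian, Wang and Wang \cite{TWW}. They also showed that connected sums with such a summand are virtually chiral.

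This sufficient condition is not necessary. For instance, the Seifert manifold over the torus with Seifert invariants $\frac13,-\frac13$ is achiral and is covered by a product, but we will see that it is virtually chiral. Moreover, \cite{SW} does not treat boundary components of higher genus, and the covers built there need not be regular. In this paper we give necessary and sufficient conditions, for all $3$-manifolds, both for general covers and for regular ones.

Call a $3$-manifold {\it indecomposable} if it is irreducible and not simply connected, and its boundary is incompressible or empty. Cutting a $3$-manifold $M$ along spheres and discs produces a well-defined list of indecomposable manifolds, the {\it factors} of $M$. If $M$ is closed, these are its prime summands other than $S^3$ and $S^2\times S^1$. Each factor has a JSJ decomposition along tori and annuli into hyperbolic, Seifert and $I$-bundle pieces. Both decompositions are recalled in Section \ref{preliminary}.

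\begin{definition}\label{classes}
Let $\cB$ be the class of indecomposable manifolds $P$ such that either
\begin{itemize}
\item $P$ is closed and has geometry $S^3$, $\mathbb{E}^3$ or $\mathbb{H}^2\times\mathbb{E}^1$, or
\item $\partial P\neq\emptyset$, and the JSJ decomposition of $P$ has no torus and no hyperbolic piece.
\end{itemize}
Let $\cA\subset\cB$ consist of the lens spaces $L(p,q)$ with $q^2\equiv-1 \pmod p$, together with the non-spherical members of $\cB$ whose Seifert pieces can be fibered so that every singular fiber has order $2$. Finally, let $Y_\pm$ be the torus bundle over $S^1$ with monodromy $\pm\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
\end{definition}

We say that $M$ is {\it cofinally chiral} if every finite index subgroup of $\pi_1(M)$ contains a finite index normal subgroup of $\pi_1(M)$ whose associated cover is chiral.

\begin{theorem}\label{main}
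Let $M$ be a compact, connected, orientable $3$-manifold.
\begin{enumerate}
\item $M$ is virtually chiral if and only if some factor of $M$ is not in $\cA$.
\item $M$ has a chiral finite regular cover if and only if some factor of $M$ is not in $\cA\cup\{Y_+,Y_-\}$.
\item $M$ is cofinally chiral if and only if some factor of $M$ is not in $\cB\cup\{Y_+,Y_-\}$.
\end{enumerate}
\end{theorem}

In the setting of \cite{SW}, this reads as follows.

\begin{corollary}
Let $M$ be a prime $3$-manifold with empty or toral boundary.
\begin{enumerate}
\item All finite covers of $M$ are achiral if and only if $M$ is $S^3$, or a lens space $L(p,q)$ with $q^2\equiv-1\pmod p$, or $M$ has a Seifert fibration whose singular fibers all have order $2$ and whose Euler number is zero if $M$ is closed.
\item If $M$ is not finitely covered by $S^3$ or by a product of a surface with $S^1$, then $M$ is cofinally chiral, unless $M=Y_\pm$. All finite regular covers of $Y_\pm$ are achiral.
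\end{enumerate}
\end{corollary}

Sections \ref{hyperbolic}--\ref{seifert} deal with indecomposable manifolds, in four cases, and Section \ref{reducible} completes the proof of Theorem \ref{main}. Sun and Wang destroy symmetry by making one JSJ piece different from the others. To obtain regular covers, we instead treat all hyperbolic pieces, or all JSJ tori, by one rule that depends only on the orientation and on a prime. Deck transformations respect such a rule, and orientation reversing maps do not.

Section \ref{higher} is independent of the others. It extends the hyperbolic case of \cite{SW} to all dimensions, by covers that are not claimed to be regular.

\begin{theorem}\label{main2}
Let $M$ be an orientable manifold which is either
\begin{itemize}
\item a complete finite volume hyperbolic manifold of dimension at least $3$, or
\item a closed locally symmetric manifold of non-compact type, no finite cover of which has a hyperbolic surface as a Riemannian direct factor.
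\end{itemize}
Then $M$ is virtually chiral.
\end{theorem}

The three kinds of obstruction used for Theorem \ref{main} outside Sol geometry (non-real traces, fiber slopes, and oriented summands) are refinements of those in \cite{SW}. The link between achirality of Sol manifolds and real quadratic arithmetic is the subject of \cite{TWW}. We assemble covers in the manner of Hempel \cite{Hem}, and we use congruence quotients in the manner of Long and Reid \cite{LR1}. Geometrization is used throughout. Virtual specialness \cite{Ag2,Wi,PW} is used once, in Lemma \ref{inject}.

For finite volume hyperbolic $3$-manifolds, regular covers with no symmetries besides deck transformations are provided by the work of Agol, Cheetham-West and Minsky \cite{ACM} and of Belolipetsky and Cheetham-West \cite{BC}, which rests on omnipotence. So we claim no novelty for that case of Theorem \ref{main}, although our proof of it does not use cube complexes. It is also reported in \cite{SW} that Tian and Yin have a number theoretic proof that these manifolds are virtually chiral; we have not seen it. The results of \cite{BC} give Theorem \ref{main2} for arithmetic hyperbolic manifolds of simplest type. Earlier constructions of hyperbolic $n$-manifolds with few symmetries are in \cite{LR2,BL}.

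\section{Preliminary}\label{preliminary}

We refer to \cite{Bon} and \cite{NS} for the decompositions below, and to \cite{Sco} for Seifert manifolds and $2$-orbifolds.

Given $M$, fill its boundary spheres with balls, take the prime decomposition, cut the irreducible summands along discs until their boundaries are incompressible, and discard all copies of $S^3$, $S^2\times S^1$ and $B^3$. The remaining manifolds $P_1,\dots,P_n$ are the factors of $M$. They are unique up to order and orientation preserving homeomorphism, by the uniqueness of the prime decomposition and of the characteristic compression body \cite[\S3]{Bon}. The group $\pi_1(M)$ is the free product of the $\pi_1(P_i)$ and a free group. Finite covers of irreducible manifolds with incompressible boundary have the same two properties. Hence the factors of a finite cover of $M$ are the induced covers of the $P_i$, with copies of $S^3$ omitted.

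\begin{lemma}\label{assemble}
If each factor of $M$ has an orientation reversing self-homeomorphism preserving every boundary component, then $M$ is achiral.
\end{lemma}

\begin{proof}
An irreducible summand with boundary is obtained from factors and balls by attaching $1$-handles $D^2\times I$. On each handle take the product of a reflection of $D^2$ with the identity. By the disc theorem, the given homeomorphisms and reflections of the balls can be isotoped to agree with these maps on the attaching discs. So all irreducible summands are achiral. The same is true of $S^2\times S^1$ and $B^3$, and connected sums of achiral manifolds are achiral.
\end{proof}

Let $P$ be indecomposable. If $V$ is a piece obtained by cutting $P$ along a surface, we write $\partial_0V$ for the part of $\partial V$ coming from $\partial P$, and $\partial_1V$ for the part coming from the surface. The {\it JSJ surface} $\cF(P)$ is a minimal disjoint union of essential tori and annuli such that each piece $V$ has one of three types.
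\begin{itemize}
\item {\it Hyperbolic}: after $\partial_1V$ and the tori of $\partial_0V$ are removed, $V$ has a complete finite volume hyperbolic metric with totally geodesic, possibly empty, boundary.
\item {\it Seifert}: $V$ has a Seifert fibration in which $\partial_0V$ is a union of fibers.
\item {\it $I$-bundle}: $V$ is an $I$-bundle over a surface of negative Euler characteristic, and $\partial_0V$ is the associated $\partial I$-bundle.
\end{itemize}
The surface $\cF(P)$ is unique up to isotopy. So every self-homeomorphism of $P$ is isotopic to one that preserves $\cF(P)$ and the types of the pieces, and we always choose such a representative.

Suppose that $\cF(P)\ne\emptyset$ and that $P$ is not a Sol manifold. We call a piece {\it thin} if it is a regular neighborhood of a properly embedded one-sided Klein bottle or M\"obius band. We use the following standard facts.
\begin{itemize}
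\item[(J1)] No piece is a product region between components of $\cF(P)$. A thin piece around a M\"obius band is adjacent to a hyperbolic piece. A Seifert piece that is not thin has only one fibration as above, up to isotopy. If both sides of a torus of $\cF(P)$ are such pieces, the two fiber slopes differ.
\item[(J2)] For a finite cover $P'\to P$, the surface $\cF(P')$ is obtained from the preimage of $\cF(P)$ by collapsing the product regions that cover thin pieces. A piece of $P'$ has the type of the piece it covers, and is thin only if that piece is.
\end{itemize}
If $P$ has thin pieces, they lift to product regions in the double cover dual to the union of their one-sided cores. This double cover and its finite covers therefore have no thin pieces. We also recall that a Seifert fibration over an orbifold of negative Euler characteristic is unique up to isotopy.

The next lemma is the usual way of assembling covers; compare \cite{Hem}.

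\begin{lemma}\label{glue}
For each piece $V$ of $P$, let $N_V\lhd\pi_1(V)$ have finite index. Suppose that for each component $E$ of $\cF(P)$, the subgroups on the two sides of $E$ meet $\pi_1(E)$ in the same subgroup $\Lambda_E$. Then there is a finite index $N\lhd\pi_1(P)$ with $N\cap\pi_1(V)=N_V$ for all $V$.
\end{lemma}

\begin{proof}
The groups $\pi_1(V)/N_V$ and $\pi_1(E)/\Lambda_E$ form a finite graph of finite groups. Its fundamental group is a quotient of $\pi_1(P)$, contains the vertex groups, and is virtually free \cite[II.2.6]{Ser}. Take $N$ to be the preimage of a free normal subgroup of finite index.
\end{proof}

\begin{remark}\label{core}
Let $P'\to P$ be a finite regular cover and let $N\lhd\pi_1(P')$ have finite index. The {\it core} $N^*$ of $N$ is the intersection of its conjugates in $\pi_1(P)$, that is, of its images under the deck transformations. These preserve orientation. So if the subgroups $N\cap\pi_1(V)$, for the pieces $V$ of $P'$, are permuted by orientation preserving homeomorphisms of $P'$, then $N^*\cap\pi_1(V)=N\cap\pi_1(V)$ for all $V$. The same holds with the tori of $\cF(P')$ in place of the pieces.
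\end{remark}

\section{The case of $3$-manifolds with a hyperbolic piece}\label{hyperbolic}

Hyperbolic manifolds, mixed manifolds, and their analogues with higher genus boundary are handled together.

\begin{proposition}\label{hypprop}
An indecomposable manifold $P$ with a hyperbolic piece is cofinally chiral.
\end{proposition}

For a hyperbolic piece $V$, an orientation preserving developing map identifies $\pi_1(V)$ with a subgroup $\Gamma_V<\PSL(2,\C)$, up to conjugacy. The non-trivial elements carried by $\partial_1V$ are parabolic. Put $\tau(\gamma)=(\tr\gamma)^2$.

The double of $V$ along its geodesic boundary has finite volume, so Mostow--Prasad rigidity applies to it. This has two consequences. First, we may assume that the matrix entries of $\Gamma_V$ lie in a number field \cite[Chapter 3]{MR}. Second, if $g:(V,\partial_1V)\to(W,\partial_1W)$ is a homeomorphism of hyperbolic pieces, then
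\begin{equation}\label{trace}
\tau(g_*\gamma)=\begin{cases}\tau(\gamma)&\text{if $g$ preserves orientation,}\\ \overline{\tau(\gamma)}&\text{if $g$ reverses orientation.}\end{cases}
\end{equation}
The convex core of $\Gamma_V$ has non-empty interior, so $\Gamma_V$ is non-elementary and preserves no circle. It therefore contains a non-abelian free group, and is Zariski dense in $\PSL(2,\C)$ regarded as a real algebraic group. In particular, there is $\gamma_V\in\Gamma_V$ with $\tau(\gamma_V)\notin\R$.

\begin{lemma}\label{inject}
Let $P$ have a hyperbolic piece, and let $H<\pi_1(P)$ have finite index. There is a finite regular cover $P'\to P$ with $\pi_1(P')<H$ such that $H_1(E;\Q)\to H_1(P';\Q)$ is injective for each component $E$ of $\cF(P')$.
\end{lemma}

\begin{proof}
We may assume $\cF(P)\neq\emptyset$. Double $P$ along its boundary components of genus at least $2$, if there are any. The result is irreducible, has empty or toral boundary, and has a hyperbolic piece. Its fundamental group contains $\pi_1(P)$ and is torsion-free. It is virtually special by \cite{Ag2,Wi,PW}, hence virtually RFRS by \cite{Ag1}. Thus it has a descending chain of finite index subgroups $G_i$, with trivial intersection, such that each element of $G_i\setminus G_{i+1}$ is non-zero in $H_1(G_i;\Q)$. It follows that every non-trivial element of $\pi_1(P)$ has a power which is non-zero in the rational homology of some finite index subgroup of $\pi_1(P)$.

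For a component $E$ of $\cF(P)$ and a finite index $\pi'\lhd\pi_1(P)$, consider the kernel of
$$H_1(E;\Q)=(\pi_1(E)\cap\pi')\otimes\Q\longrightarrow H_1(\pi';\Q).$$
It can only shrink when $\pi'$ shrinks. By the previous paragraph, it can be made strictly smaller unless it is zero. So all these kernels vanish for some $\pi'<H$. Since $\pi'$ is normal, the same holds for every component of the preimage of $E$, and (J2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hypprop}]
Fix a finite index subgroup $H<\pi_1(P)$ and take $P'$ from Lemma \ref{inject}. Below, $V$ denotes a piece of $P'$.

{\bf Step I}. We choose a prime.

Let $K\subset\C$ be a finite Galois extension of $\Q$, and let $s$ be a positive integer, such that $R=\mathcal{O}_K[1/s]$ contains the entries of all the groups $\Gamma_V$. The ring $R$ is stable under complex conjugation. Let $p>5$ be a prime that splits completely in $K$ and does not divide $s$. Choose a ring homomorphism $r:R\to\F_p$, and put $\bar r(x)=r(\bar x)$. These induce
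$$\rho_V,\ \bar\rho_V:\Gamma_V\to\PSL(2,\F_p).$$
There are infinitely many such primes, and we take $p$ so large that:
\begin{itemize}
\item[(a)] $H_1(E;\F_p)\to H_1(V;\F_p)$ is injective for every piece $V$ and every component $E$ of $\partial_1V$;
\item[(b)] $r(\tau(\gamma_V))\neq\bar r(\tau(\gamma_V))$ for every hyperbolic $V$;
\item[(c)] $\rho_V$ and $\bar\rho_V$ are surjective for every hyperbolic $V$.
\end{itemize}
Here (a) is possible by the choice of $P'$, and (b) because a non-zero element of $R$ lies in only finitely many prime ideals. For (c), Dickson's theorem says that a proper subgroup of $\PSL(2,\F_p)$ is metabelian or is isomorphic to $S_4$ or $A_5$. So it satisfies the law $[[a,b],[c,d]]^{60}=1$. This word takes a non-trivial value in $\Gamma_V$, and that value survives modulo all but finitely many primes.

The group $\PSL(2,\F_p)$ is simple and contains an element of trace $0$. Hence:
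\begin{itemize}
\item[(d)] $\ker\rho_V$ is the largest normal subgroup of $\Gamma_V$ on which $r\circ\tau$ is identically $4$, and likewise for $\bar\rho_V$ and $\bar r$.
\end{itemize}

{\bf Step II}. We construct the cover.

Let $A_V$ be the kernel of $\pi_1(V)\to H_1(V;\F_p)$. Set $N_V=A_V\cap\ker\rho_V$ if $V$ is hyperbolic, and $N_V=A_V$ otherwise. A parabolic element $\pm(I+X)$, with $X^2=0$, has $p$-th power $\pm(I+pX)\in\ker\rho_V$. Together with (a), this gives $N_V\cap\pi_1(E)=p\,\pi_1(E)$ for each component $E$ of $\partial_1V$. So Lemma \ref{glue} applies.

By (d) and \eqref{trace}, orientation preserving homeomorphisms of $P'$ permute the $N_V$. Remark \ref{core} now gives a finite regular cover $\widetilde P$ of $P$, factoring through $P'$, in which each piece over $V$ has fundamental group $N_V$.

{\bf Step III}. We show that $\widetilde P$ is chiral.

Let $V$ be hyperbolic. An orientation reversing homeomorphism of $\widetilde P$ would carry a piece over $V$ to a piece over some hyperbolic $W$. Since $r\circ\tau=4$ on $N_W$, equation \eqref{trace} shows that $\bar r\circ\tau=4$ on $N_V$. By (d), $N_V<\ker\bar\rho_V$.

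The commutator subgroup of $\ker\rho_V$ lies in $N_V$. So $\bar\rho_V(\ker\rho_V)$ is an abelian normal subgroup of $\PSL(2,\F_p)$, and is trivial. Therefore $\bar\rho_V=\alpha\circ\rho_V$ for an automorphism $\alpha$ of $\PSL(2,\F_p)$. Every such automorphism is conjugation by an element of $\mathrm{PGL}(2,\F_p)$, and so preserves squares of traces. This contradicts (b).
\end{proof}

\section{The case of graph $3$-manifolds}\label{graph}

This section covers graph manifolds in the sense of \cite{SW}, and allows $I$-bundle pieces as well.

\begin{proposition}\label{graphprop}
Let $P$ be an indecomposable manifold that has no hyperbolic piece and is not a Sol manifold. If $\cF(P)$ contains a torus, then $P$ is cofinally chiral.
\end{proposition}

We need regular covers of Seifert manifolds with prescribed boundary behavior. Fundamental groups of tori and annuli are written additively.

\begin{lemma}\label{seifertcover}
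Let $V$ be a Seifert manifold with base orbifold $B$, regular fiber $h$, and boundary tori $T_1,\dots,T_k$, where $k\ge1$. Let $\Lambda_i<\pi_1(T_i)$ be finite index subgroups with $\Lambda_i\cap\Z h=m\Z h$, where $m$ does not depend on $i$. Let $n_i$ be the index of $\Lambda_i+\Z h$ in $\pi_1(T_i)$. If $\chi(B)+\sum_i1/n_i<0$, then there is a finite index $N\lhd\pi_1(V)$ with $N\cap\pi_1(T_i)=\Lambda_i$ for all $i$.
\end{lemma}

\begin{proof}
Cap the $i$-th boundary circle of $B$ by a disc with a cone point of order $n_i$. The resulting orbifold is hyperbolic, so it is finitely covered by a closed orientable surface $\widehat\Sigma_0$ of genus at least $2$. Let $\Sigma_0\subset\widehat\Sigma_0$ be the preimage of $B$. The induced cover of $V$ is a product $\Sigma_0\times S^1$, and each of its boundary tori over $T_i$ has group $\Lambda_i+\Z h$. If $c$ is the oriented boundary circle of $\Sigma_0$ in such a torus, then
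$$\Lambda_i=\Z(c-a_ch)+m\Z h$$
for some integer $a_c$.

Take an $m$-fold cyclic cover of $\widehat\Sigma_0$, and let $\Sigma$ be the preimage of $\Sigma_0$. Each boundary circle of $\Sigma_0$ has $m$ homeomorphic lifts to $\Sigma$, and we give them the same number $a_c$. The sum of the $a_c$ over $\partial\Sigma$ is then divisible by $m$. The boundary circles span a direct summand of $H_1(\Sigma)$, and the only relation among them is that their sum is zero. So there is a homomorphism $H_1(\Sigma\times S^1)\to\Z/m\Z$ with $h\mapsto1$ and $c\mapsto a_c$ for every $c$.

Its kernel defines a finite cover of $V$ in which every torus over $T_i$ has group $\Lambda_i$. In other words, every conjugate of the corresponding subgroup of $\pi_1(V)$ meets $\pi_1(T_i)$ in $\Lambda_i$. Let $N$ be the intersection of these conjugates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graphprop}]
Fix a finite index $H<\pi_1(P)$. Take a finite regular cover $P'\to P$ with $\pi_1(P')<H$ and with no thin pieces. Then $\cF(P')$ contains a torus, and both sides of each of its tori are Seifert pieces.

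{\bf Step I}. We attach two classes to each torus $T$ of $\cF(P')$.

Order the two sides of $T$, and orient $T$ as the boundary of the first. Let $f_1,f_2\in\pi_1(T)$ be the regular fibers of the two sides, with signs chosen so that the intersection number $f_1\cdot f_2$ is positive. Put
$$\sigma(T)=f_1+f_2,\qquad\delta(T)=f_1-f_2.$$
Changing the order of the sides exchanges $f_1,f_2$ and reverses the orientation of $T$, so it does not affect the condition on signs. Thus $\sigma(T)$ and $\delta(T)$ are well defined up to sign. For a homeomorphism $g$ we have
\begin{equation}\label{sigma}
g_*\sigma(T)=\begin{cases}\pm\sigma(gT)&\text{if $g$ preserves orientation,}\\ \pm\delta(gT)&\text{if $g$ reverses orientation.}\end{cases}
\end{equation}
The same definitions apply in every finite cover of $P'$.

{\bf Step II}. We construct the cover.

Choose an odd prime $p$ that divides none of the numbers $f_1\cdot f_2$. Take it so large that $\chi(B)+k/p<0$ whenever the base $B$ of a piece has $k$ boundary circles and $\chi(B)<0$. Any two of $f_1,f_2,\sigma(T),\delta(T)$ are linearly independent modulo $p$. For tori $T$ and annuli $E$ of $\cF(P')$, define
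$$\Lambda_T=p^2\pi_1(T)+p\,\Z\,\sigma(T),\qquad\Lambda_E=p^2\pi_1(E).$$
By this independence, $\Lambda_T\cap\Z f_i=p^2\Z f_i$, and $\Lambda_T+\Z f_i$ has index $p$ in $\pi_1(T)$. We claim that every piece $V$ has a finite index $N_V\lhd\pi_1(V)$ inducing these subgroups on $\partial_1V$. Let $B$ be the base of $V$.

If $V$ is an $I$-bundle, cap the boundary circles of $B$ by discs with cone points of order $p^2$. This gives a hyperbolic orbifold, and we pull back a torsion-free normal subgroup of finite index in its group.

If $V$ is Seifert and $\chi(B)<0$, apply Lemma \ref{seifertcover} with $m=p^2$. On a component $T'$ of $\partial V$ that is not a torus of $\cF(P')$, use $p^2\pi_1(T')$. The annuli of $\partial_1V$ are unions of fibers, so they receive the required subgroups.

If $V$ is Seifert and $\chi(B)\geq0$, then $V$ is a solid torus, $T^2\times I$, or the twisted $I$-bundle over the Klein bottle. Suppose that $\partial_1V$ contains a torus $T$. Since $T$ is incompressible and $V$ is not thin, $V=T\times I$. By (J1) the rest of $\partial_1V$ consists of annuli, and we take $N_V=\Lambda_T$. Suppose instead that $\partial_1V$ consists of annuli, and let $h$ be the regular fiber. The group $\pi_1(V)/\langle h^{p^2}\rangle$ is virtually cyclic, so it has a finite quotient in which $h$ has order $p^2$. We take $N_V$ to be the kernel of the map to this quotient.

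This proves the claim. By \eqref{sigma}, orientation preserving homeomorphisms of $P'$ permute the $\Lambda_T$. Lemma \ref{glue} and Remark \ref{core} give a finite regular cover $\widetilde P$ of $P$, factoring through $P'$, in which each torus $\widetilde T$ over $T$ has group $\Lambda_T$.

{\bf Step III}. We show that $\widetilde P$ is chiral.

The fibers on $\widetilde T$ are $p^2f_1$ and $p^2f_2$, and they intersect positively. So $\sigma(\widetilde T)=p^2\sigma(T)$ is divisible by $p$ in $\Lambda_T$. The class $\delta(\widetilde T)=p^2\delta(T)$ is not, since $\delta(T)\notin p\,\pi_1(T)+\Z\sigma(T)$. Thus on every torus of $\cF(\widetilde P)$, the class $\sigma$ is divisible by $p$ and the class $\delta$ is not. By \eqref{sigma}, no homeomorphism of $\widetilde P$ reverses orientation.
\end{proof}

\section{The case of Sol $3$-manifolds}\label{sol}

Virtual chirality of Sol manifolds is known \cite{TWW,SW}. Here we decide when the cover can be regular.

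\begin{proposition}\label{solprop}
A closed Sol manifold other than $Y_\pm$ is cofinally chiral. Every finite regular cover of $Y_\pm$ is achiral.
\end{proposition}

Let $M_\phi$ be the torus bundle with monodromy $\phi\in\mathrm{SL}(2,\Z)$, where $|\tr\phi|>2$. The fiber subgroup is characteristic. A homeomorphism acting by $A$ on it, and by $\epsilon=\pm1$ on the quotient $\Z$, has degree $\epsilon\det A$. This leads to the well-known criterion (see \cite{SWWZ,TWW}) that $M_\phi$ is achiral if and only if
\begin{equation}\label{criterion}
A\phi A^{-1}=\phi^{\epsilon}\quad\text{and}\quad\det A=-\epsilon\qquad\text{for some }A\in\mathrm{GL}(2,\Z),\ \epsilon=\pm1.
\end{equation}

\begin{lemma}\label{unit}
Let $\lambda$ be a root of $x^2-tx+1$, where $t\in\Z$ and $|t|\geq4$. For every $n\geq1$, the torus bundle whose monodromy is multiplication by $\lambda^n$ on the lattice $\Z[\lambda]$ is chiral.
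\end{lemma}

\begin{proof}
Galois conjugation is an automorphism of the lattice $\Z[\lambda]$ of determinant $-1$, and it conjugates the monodromy to its inverse. So if \eqref{criterion} has a solution, it has one with $\epsilon=1$. Since $\Q(\lambda^n)=\Q(\lambda)$, that solution is multiplication by a unit $u\in\Z[\lambda]$ of norm $-1$.

We show that there is no such unit. As $\Z[\lambda]=\Z[\pm\lambda^{\pm1}]$, we may assume that $t\geq4$ and $\lambda>1$. Multiplying $u$ by some $\pm\lambda^k$, we may assume that $\lambda^{-1/2}\leq u\leq\lambda^{1/2}$. Write $u=x+y\lambda$ with $x,y\in\Z$. The conjugate of $u$ is $-u^{-1}$, so
$$0<y(\lambda-\lambda^{-1})=u+u^{-1}\leq\lambda^{1/2}+\lambda^{-1/2}.$$
Squaring gives $t^2-4\leq t+2$, which is false for $t\geq4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solprop}]
Let $P$ be a closed Sol manifold and $\pi=\pi_1(P)$. Then $P$ is a torus bundle, or a union of two twisted $I$-bundles over the Klein bottle. Let $L_0\cong\Z^2$ be the group of the fiber or of the common boundary torus. It is normal in $\pi$.

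In the first case, let $\phi$ be the monodromy, put $\pi^+=\pi$, and choose any non-zero $v\in L_0$. In the second case, the two Klein bottle groups act on $L_0$ by involutions $r_1,r_2$, each equal to $\mathrm{diag}(1,-1)$ in a suitable basis. There is an index two subgroup $\pi^+=L_0\rtimes_\phi\Z$ with $\phi=r_1r_2$. Here $\phi\equiv I\pmod2$, so $\tr\phi$ is even. Choose a non-zero $v\in L_0$ fixed by $r_1$.

Let $\lambda$ be an eigenvalue of $\phi$. If $\tr\phi=\pm3$, then $P$ is a torus bundle and $\Z[\lambda]=\Z[\frac{1+\sqrt5}2]$ is a principal ideal domain. So $L_0$ is a free $\Z[\phi]$-module, the trace determines $\phi$ up to conjugacy in $\mathrm{GL}(2,\Z)$, and $P=Y_\pm$.

Suppose that $|\tr\phi|\geq4$. The lattice $L=\Z[\phi]v\cong\Z[\lambda]$ is invariant under $\phi^{\pm1}$. In the second case it is also invariant under $r_1$, since $r_1\phi r_1=\phi^{-1}$. Hence $L$ is normal in $\pi$. Given a finite index $H\lhd\pi$, choose $m\ge1$ with $mL<H$. The group $\pi/mL$ is virtually cyclic, so it has a torsion-free normal subgroup of finite index. Let $N$ be the intersection of its preimage with $H\cap\pi^+$. Then $N$ is normal of finite index in $\pi$, and $N\cap L_0=mL$. The corresponding cover is a torus bundle whose monodromy is a positive power of $\phi$ acting on $mL$. It is chiral by Lemma \ref{unit}.

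Finally, let $P=Y_\pm$ and let $N\lhd\pi$ have finite index. The corresponding cover is a torus bundle whose monodromy is a power of $\phi$ acting on $N\cap L_0$. By normality, this lattice is invariant under $\phi$ itself, and hence under
$$A=\pm\phi-I=\begin{pmatrix}1&1\\1&0\end{pmatrix}.$$
The restriction of $A$ has determinant $-1$ and commutes with the monodromy. So the cover is achiral by \eqref{criterion}.
\end{proof}

\section{The case of Seifert manifolds and $I$-bundles}\label{seifert}

The indecomposable manifolds not yet considered have no hyperbolic piece and no JSJ torus. They are the members of $\cB$ and the closed manifolds with geometry Nil or $\widetilde{\PSL(2,\R)}$. Every manifold with one of the last two geometries is chiral \cite{NR,SWWZ}, and therefore cofinally chiral. For $\cB$ we prove the following.

\begin{proposition}\label{seifertprop}
Let $P\in\cB$.
\begin{enumerate}
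\item If $P\in\cA$, then every finite cover of $P$ lies in $\cA\cup\{S^3\}$, and $P$ has an orientation reversing self-homeomorphism preserving each boundary component.
\item Some finite regular cover of $P$ lies in $\cA\cup\{S^3\}$.
\item If $P\notin\cA$, then $P$ has a chiral finite regular cover.
\end{enumerate}
\end{proposition}

A singular fiber $c$ with Seifert invariants $(\alpha,\beta)$ determines an element $\theta(c)=\beta/\alpha\in\Q/\Z$ of order $\alpha$. It depends only on an oriented fibered neighborhood of $c$, and changes sign with the orientation. For a closed Seifert manifold with Euler number zero, the sum of the $\theta(c)$ is zero.

We use two classical facts. The lens space $L(p,q)$ is achiral exactly when $q^2\equiv-1\pmod p$. If a Seifert manifold over $S^2$ with at least three singular fibers is achiral, then its Euler number is zero and the multiset of the $\theta(c)$ is invariant under negation \cite[\S8]{NR}. Three non-zero elements of $\Q/\Z$ that are permuted by negation have sum $\frac12$. So {\it a Seifert manifold over $S^2$ with exactly three singular fibers is chiral}.

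\begin{proof}[Proof of Proposition \ref{seifertprop}]
By (J1), $P$ has no thin pieces, so its JSJ surface lifts to that of any finite cover.

{\bf Step I}. We prove (1).

The covers of $L(p,q)$ are the $L(p',q)$ with $p'\mid p$. In a lifted Seifert fibration, the order of a fiber divides the order of its image. This gives the assertion on covers.

The lens spaces in $\cA$ are achiral. Any other closed $P\in\cA$ has Seifert invariants consisting of $(1,b)$ and $k$ copies of $(2,1)$, where $b+k/2=0$. The normalized invariants of $-P$ are $(1,-b-k)$ and $k$ copies of $(2,1)$, over the same surface. As $-b-k=b$, the manifold $P$ is achiral.

Now let $\partial P\neq\emptyset$. On each piece $V$ we construct an orientation reversing homeomorphism that preserves each component of $\partial_0V$ and each annulus of $\partial_1V$. On each such annulus it will reverse the core and preserve both boundary circles. These conditions determine an isotopy class of homeomorphisms of the annulus. So, after isotopies in collars, the maps fit together to give the required homeomorphism of $P$.

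If $V$ is Seifert, its base is built by attaching bands to discs, each with at most one cone point. The part of $V$ over a disc is $D^2\times\R/(z,t)\sim(\pm z,t+1)$, where $(z,t)\mapsto(z,-t)$ maps each fiber to itself and reverses it. These maps extend fiberwise over the bands, because the space of orientation reversing homeomorphisms of $S^1$ is path connected.

If $V$ is an $I$-bundle over an orientable surface $B$, use $g\times\mathrm{id}$, where $g$ reverses the orientation of $B$ and preserves each boundary circle. If $B$ is non-orientable, then $\partial_0V$ is connected. Sliding boundary circles around a cross-cap gives a homeomorphism of $B$ that maps each of them to itself with reversed direction. Lift it to $V$, and compose with the fiberwise reflection if necessary so that it reverses orientation. On each annulus of $\partial_1V$ it then reverses both the orientation and the core, so it preserves both boundary circles.

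{\bf Step II}. We prove (2).

If $P$ is closed, it is finitely covered by $S^3$ or by $\Sigma\times S^1$ with $\Sigma$ of positive genus. By (1) we may pass to a further cover that is regular. Suppose that $\partial P\neq\emptyset$. For each Seifert piece $V$, take a finite regular cover of the base orbifold by a surface, and let $N_V\lhd\pi_1(V)$ be the preimage of its group. For $I$-bundle pieces let $N_V=\pi_1(V)$. Each $N_V$ contains the groups of all annuli in $\partial_1V$, so Lemma \ref{glue} applies. The resulting cover has no singular fibers.

{\bf Step III}. We prove (3).

If $P$ is a lens space, or fibers over $S^2$ with exactly three singular fibers, then $P$ itself is chiral. This accounts for all spherical and Euclidean manifolds outside $\cA$. In the remaining cases, either $\cF(P)\neq\emptyset$ or $P$ is a Seifert manifold whose base has negative Euler characteristic. So the Seifert pieces of $P$ and of its finite covers have unique fibrations.

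Since $P\notin\cA$, some piece $V_0$ has a singular fiber $c$ of order at least $3$. Let $B^*$ be the base orbifold of $V_0$ with the cone point of $c$ made into a regular point. If $B^*$ is closed with underlying surface $S^2$, it still has at least three cone points. So $B^*$ is a good orbifold, and has a finite regular cover by a surface. Let $N_{V_0}$ be the preimage of the group of that surface under $\pi_1(V_0)\to\pi_1^{\mathrm{orb}}(B^*)$. Choose the other $N_V$ as in Step II, and let $\widetilde P$ be the regular cover given by Lemma \ref{glue}.

A fibered neighborhood of $c$ lifts homeomorphically to $\widetilde P$, and all other fibers lift to regular ones. So $\widetilde P$ has singular fibers, and they all have invariant $\theta(c)$. Since $\theta(c)\neq-\theta(c)$, the manifold $\widetilde P$ is chiral.
\end{proof}

\section{On reducible $3$-manifolds}\label{reducible}

We now allow essential spheres and discs. Let $M$ have factors $P_1,\dots,P_n$, and put $\pi=\pi_1(M)$.

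\begin{lemma}\label{sum}
Let $H\lhd\pi$ and $N_1\lhd\pi_1(P_1)$ have finite index, with $N_1<H$. If the cover $X$ of $P_1$ given by $N_1$ is chiral, then $H$ contains a finite index $N\lhd\pi$ whose associated cover of $M$ is chiral.
\end{lemma}

\begin{proof}
For $i\geq2$, choose a finite index $N_i\lhd\pi_1(P_i)$ contained in $H$. For each $i\ge1$ let $d_i$ be the index of $N_i$. Put $\epsilon_i=1$ if the corresponding cover of $P_i$ is $X$ as an oriented manifold, $\epsilon_i=-1$ if it is $-X$, and $\epsilon_i=0$ otherwise. The free product decomposition of $\pi$ gives a homomorphism $\pi\to\prod_i\pi_1(P_i)/N_i$. Let $N$ be the intersection of its kernel with $H$, so that $N\cap\pi_1(P_i)=N_i$.

In the cover given by $N$, the number of factors equal to $X$ minus the number equal to $-X$ is
$$[\pi:N]\sum_{i=1}^n\frac{\epsilon_i}{d_i}.$$
If this is not zero, the cover is chiral by the uniqueness of factors. If it is zero, then $\epsilon_j=-1$ for some $j\geq2$. The group $N_j\cong\pi_1(X)$ is non-trivial, and $\pi_1(P_j)$ is residually finite \cite{Hem}. So we may replace $N_j$ by a strictly smaller finite index normal subgroup of $\pi_1(P_j)$. This strictly increases $\epsilon_j/d_j$ and leaves the other terms unchanged, so the sum becomes non-zero.
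\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step I}. The conditions are sufficient.

An indecomposable manifold outside $\cB\cup\{Y_\pm\}$ is cofinally chiral, by Propositions \ref{hypprop}, \ref{graphprop} and \ref{solprop} and the first paragraph of Section \ref{seifert}. So Lemma \ref{sum} gives sufficiency in (3). Adding Proposition \ref{seifertprop}(3), and taking $H=\pi$ in the lemma, gives sufficiency in (2). For (1) it remains to consider a manifold $M$ with a factor $Y_\pm$. Such an $M$ has a double cover in which one factor is a torus bundle of trace $7$, and (2) applies to that cover.

{\bf Step II}. The conditions are necessary.

If all factors of $M$ lie in $\cA$, so do all factors of any finite cover. That cover is achiral by Proposition \ref{seifertprop}(1) and Lemma \ref{assemble}. This proves (1).

The factors of a finite regular cover of $M$ are regular covers of factors of $M$. If the latter lie in $\cA\cup\{Y_\pm\}$, then by Proposition \ref{solprop} each of the former lies in $\cA$ or is closed and achiral. Lemma \ref{assemble} applies again, which proves (2).

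Finally, suppose that all factors lie in $\cB\cup\{Y_\pm\}$. For each $P_i\in\cB$, let $N_i\lhd\pi_1(P_i)$ be given by Proposition \ref{seifertprop}(2). Let $H$ be the kernel of the map from $\pi$ to the product of these groups $\pi_1(P_i)/N_i$. In a finite regular cover of $M$ whose group lies in $H$, each factor again lies in $\cA$ or is closed and achiral. So all these covers are achiral, which proves (3).
\end{proof}

\section{On manifolds of higher dimension}\label{higher}

We deduce Theorem \ref{main2} from a statement about Zariski dense groups. The use of Galois cohomology to control normalizers is familiar from the theory of arithmetic groups \cite{BP}. Our reference for algebraic groups is \cite{PR}.

\begin{proposition}\label{algebraic}
Let $\bG$ be a connected adjoint semisimple $\Q$-group of dimension $d\geq6$, and let $\Gamma<\bG(\Q)$ be finitely generated and Zariski dense. Then $\Gamma$ has a finite index subgroup $H$ such that every $\Q$-automorphism of $\bG$ preserving $H$ is conjugation by an element of the identity component of the Lie group $\bG(\R)$.
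\end{proposition}

Let $\mathfrak h$ be the Lie algebra of $\bG$, with Killing form $\kappa$, and let $\bA=\Aut(\mathfrak h)<\mathrm{O}(\kappa)$. Then $\bG$ is the Zariski identity component of $\bA$, and the $\Q$-automorphisms of $\bG$ are the conjugations by elements of $\bA(\Q)$. Fix a $\Z$-lattice in $\mathfrak h$, and write $L_p$ for its completion at a prime $p$.

\begin{lemma}\label{local}
Let $q$ be an odd prime such that $\kappa$ is unimodular on $L_q$. Every open subgroup $U<\bG(\Q_q)$ contains a compact open subgroup $K$ whose normalizer in $\bA(\Q_q)$ lies in $U$.
\end{lemma}

\begin{proof}
The lattice $L_q$ has an orthogonal basis $e_1,\dots,e_d$ in which each $\kappa(e_i,e_i)$ is a unit. We first arrange that no diagonal matrix $s\neq I$ with entries $\pm1$ belongs to $\bA$.

Clearly $-I\notin\bA$. For $s\neq\pm I$, the set of $o\in\SO(\kappa)$ with $oso^{-1}\in\bA$ is Zariski closed. If it were all of $\SO(\kappa)$, then $\bA$ would contain an infinite normal subgroup of $\SO(\kappa)$. Since $d\geq5$, it would contain $\SO(\kappa)$, which is impossible as $\dim\bA=d<d(d-1)/2$. The stabilizer of $L_q$ in $\SO(\kappa)(\Q_q)$ is open, hence Zariski dense. So it contains an $o$ outside these finitely many proper closed sets, and we replace each $e_i$ by $oe_i$.

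Choose $n\ge1$ so large that no automorphism of $\mathfrak h\otimes\Q_q$ preserving $L_q$ is congruent modulo $q^n$ to such an $s\neq I$, and that all those congruent to $I$ lie in $U$. Put
$$L=\bigoplus_{i=1}^dq^{in}\Z_qe_i,\qquad K=\exp(\ad(q^mL)).$$
For large $m$, the set $K$ is a compact open subgroup of $U$, and the exponential map is injective on $\ad(q^mL)$.

Let $g=(g_{ij})\in\bA(\Q_q)$ normalize $K$. Then $gL=L$, so the $q$-adic valuation of $g_{ij}$ is at least $(i-j)n$. The same holds for $g^{-1}$. As $g$ is orthogonal, the $(i,j)$ entry of $g^{-1}$ is a unit times $g_{ji}$. So $g_{ij}$ has valuation at least $|i-j|n$. Thus $g$ preserves $L_q$ and is diagonal modulo $q^n$, and orthogonality gives $g_{ii}\equiv\pm1\pmod{q^n}$. By the choice of $n$, we have $g\in U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{algebraic}]
{\bf Step I}. We choose a prime $q$.

Let $\iota:\widetilde\bG\to\bG$ be the simply connected cover, with finite central kernel $Z$. For each field $F\supset\Q$ there is an exact sequence of groups
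$$\widetilde\bG(F)\xrightarrow{\ \iota\ }\bG(F)\xrightarrow{\ \partial\ }H^1(F,Z).$$
The last group is abelian of finite exponent. After passing to a finite index subgroup, we may therefore assume that $\Gamma=\iota(\widetilde\Gamma)$, with $\widetilde\Gamma<\widetilde\bG(\Q)$ finitely generated and Zariski dense. Fix integral models such that $\bG(\Z_p)$ is the stabilizer of $L_p$, and put $C_p=\iota(\widetilde\bG(\Z_p))$. There is a finite set $S$ of primes, containing the divisors of $2|Z|$, such that:
\begin{itemize}
\item[(a)] for $p\notin S$, the form $\kappa$ is unimodular on $L_p$, and $\iota$ is finite \'etale over $\Z_p$;
\item[(b)] for $p\notin S$, the largest normal pro-$p$ subgroup of $C_p$ is $\exp(\ad(pL_p))$;
\item[(c)] $\widetilde\Gamma$ is a dense subgroup of $\prod_{p\notin S}\widetilde\bG(\Z_p)$.
\end{itemize}
Property (b) holds for large $p$ because $\exp(\ad(pL_p))$ is the first congruence subgroup, and the quotient of $C_p$ by it is a product of non-abelian finite simple groups. Property (c) is strong approximation for finitely generated Zariski dense subgroups of simply connected semisimple $\Q$-groups \cite{No,We}.

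By Hermite's theorem, only finitely many classes in $H^1(\Q,Z)$ are unramified outside $S$. They are all inflated from $\mathrm{Gal}(E/\Q)$, for one finite Galois extension $E\subset\C$ over which $Z$ is constant. By Chebotarev's theorem, there is a prime $q\notin S$, unramified in $E$, with a decomposition group $D$ generated by complex conjugation. Inflation is injective on $H^1$. So if one of these classes is trivial over $\Q_q$, its restriction to $D$ is trivial, and hence it is trivial over $\R$.

{\bf Step II}. We define $H$ and compute its normalizer.

Apply Lemma \ref{local} with $U=C_q$, and set $H=\Gamma\cap K$. This has finite index in $\Gamma$. By (c), its closure in $\bG(\Q_q)$ is $K$, and its closure in $\bG(\Q_p)$ is $C_p$ for every other $p\notin S$.

Let $g\in\bA(\Q)$ normalize $H$. Then $g$ normalizes $K$, so $g\in C_q$. In particular $g\in\bG(\Q)$, and $\partial g$ is trivial over $\Q_q$. For any other $p\notin S$, the element $g$ normalizes $C_p$, so it preserves $L_p$ by (b). By (a), $\partial g$ is unramified at $p$. The choice of $q$ now shows that $\partial g$ is trivial over $\R$. So $g$ lies in $\iota(\widetilde\bG(\R))$, which is connected because $\widetilde\bG$ is simply connected.
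\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $X$ be the universal cover of $M$, let $G$ be the identity component of its isometry group, and let $\mathfrak g$ be the Lie algebra of $G$. Then $G$ is the identity component of $\Aut(\mathfrak g)$, and $\dim\mathfrak g\geq6$. The whole group $\Aut(\mathfrak g)$ acts on $X$, viewed as the space of maximal compact subgroups of $G$. Passing to a finite cover, we assume that $\Gamma=\pi_1(M)$ lies in $G$.

Under our hypotheses, $\mathfrak g$ has a basis in which the structure constants and the entries of $\Gamma$ lie in a number field $k\subset\R$; see \cite[Chapters VI and VII]{Ra} and \cite{GR}. Let $\bG_1$ be the Zariski identity component of the resulting $k$-form of $\Aut(\mathfrak g)$. By Borel density, $\Gamma$ is Zariski dense in $\bG_1$.

Let $\bG$ be the Zariski closure of $\Gamma$ in the $\Q$-group $\mathrm{Res}_{k/\Q}\bG_1$. After passing to another finite cover, $\bG$ is connected. Over $\overline\Q$ it is a subgroup of the product of the Galois conjugates of $\bG_1$, and it surjects onto each of them. So it has no non-trivial solvable normal subgroup, and is adjoint semisimple of dimension at least $6$. Let $H<\Gamma$ be given by Proposition \ref{algebraic}.

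Let $f$ be a self-homeomorphism of $H\backslash X$. By Mostow--Prasad rigidity, $f$ is properly homotopic to the map induced by some $g\in\Aut(\mathfrak g)$ normalizing $H$. Conjugation by $g$ is an automorphism of $\bG_1$ that preserves the Zariski dense set $H$ of $k$-points, so it is defined over $k$. It therefore induces a $\Q$-automorphism of $\mathrm{Res}_{k/\Q}\bG_1$, which preserves $H$ and its closure $\bG$. On $\bG$, this automorphism is conjugation by an element of the identity component of $\bG(\R)$.

The inclusion $k\subset\R$ gives a continuous homomorphism $\bG(\R)\to\bG_1(\R)$, which sends that element to some $y\in G$. Then $y^{-1}g$ centralizes $H$, so $g=y$ by Borel density. As $G$ is connected, $g$ preserves the orientation of $X$, and hence $f$ preserves orientation. Thus $H\backslash X$ is chiral.
\end{proof}

\end{document}
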